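\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}

\title{An elementary proof of exact and robust recovery\\ for the lifted Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Calder\'on problem asks for a coefficient of an elliptic equation given boundary data of its solutions. Alberti, Petit and Sanna lifted it to a linear problem for rank-one operators. Under a non-degenerate source condition, they showed that nuclear norm minimization recovers the coefficient exactly from clean data, and at a linear rate from noisy data. Their proof of the rate relies on the injectivity of the linearized Calder\'on problem, and hence on complex geometrical optics solutions. We give a short proof that needs neither. It rests on a two-sided bound for the nuclear norm, obtained from a plane rotation, and on Rellich's theorem. We also reprove the source condition for internal measurements, with a slightly better constant. As in the original argument, the linear rate requires enough measurements, and we show by an example that this requirement cannot be dropped.
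\end{abstract}

\noindent{\bf Keywords:} Calder\'on problem, convex lifting, nuclear norm, source condition, convergence rates.

\section{Introduction}

\subsection{The Calder\'on problem and its lifting}
Electrical impedance tomography seeks to image the interior of a body from voltages and currents measured on its surface. Its mathematical model goes back to Calder\'on \cite{Cal}. After a classical change of variables, the task is to find a potential $q^\dagger$ on a domain $\Omega$ from the Neumann data of solutions to
\begin{equation}\label{eq:schr}
-\Delta u^\dagger+q^\dagger u^\dagger=0\quad\text{in }\Omega,\qquad u^\dagger=f\quad\text{on }\partial\Omega .
\end{equation}
These data depend nonlinearly on $q^\dagger$, so iterative reconstructions usually come with local guarantees only.

Alberti, Petit and Sanna \cite{APS} proposed to take the product $F^\dagger(x,y)=u^\dagger(x)q^\dagger(y)$ as the unknown. The equation becomes $\Delta u^\dagger(x)=F^\dagger(x,x)$, which is linear, and all the nonlinearity moves into the requirement that $F^\dagger$ have rank one. Minimizing the nuclear norm instead gives a convex problem. The main result of \cite{APS} is that this problem recovers $q^\dagger$, exactly and robustly, when a \emph{non-degenerate source condition} holds. The purpose of this paper is to simplify the proof.

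\subsection{Previous works}
Lifting was developed for phase retrieval \cite{CMP,CSV}, and the source condition used here is the dual certificate condition of Cand\`es and Recht \cite{CR}. Other convex formulations of the Calder\'on problem can be found in \cite{KLZ,Har}. The usual way to obtain a linear rate is to combine a source condition with the injectivity of the measurement operator on a tangent space $T$; see \cite{BO,GHS,VPF}.

This is the route followed in \cite{APS}. Exact recovery is derived there from strong duality and a study of the subdifferential of the nuclear norm, and the rate from Bregman divergence estimates. The hard step is the injectivity on $T$. It uses the Fr\'echet derivative of $q\mapsto\Lambda_q$, where $\Lambda_q$ is the Dirichlet-to-Neumann map, together with a compactness argument from \cite{AS}. The injectivity of this derivative comes from the completeness of products of solutions, that is, from the complex geometrical optics constructions of Sylvester and Uhlmann \cite{SU} and Bukhgeim \cite{Buk}. We know of no other proof of the results of \cite{APS}.

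Injectivity on $T$ is known not to be necessary in general. In finite dimension, Fadili, Nghia and Phan \cite{FNP} studied nuclear norm minimizers through second-order conditions, and Nghia, Pham and Vo \cite{NPV} characterized the linear rate for general convex regularizers by such a condition. Our argument is in the same spirit, but does not use their results.

\subsection{Contributions}
We show that the injectivity step can be skipped. A tangent direction at $u\otimes q$ perturbs both factors. If the two perturbations have different sizes, the nuclear norm grows quadratically along this direction, and this is enough to control it even if the measurements do not see it. In the Calder\'on problem the two sizes do differ: a rapidly oscillating Dirichlet datum gives a solution that is small in $L^2$ compared with its $H^1$ norm, and such a solution hardly reacts to a change of the potential.

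One inequality (Lemma~\ref{lem:key}) makes this precise and also yields exact recovery. Beyond it we use only textbook facts: basic properties of the trace, the open mapping theorem, the well-posedness of the Dirichlet problem, and the trace and Rellich theorems. No duality theorem, unique continuation principle or uniqueness theorem for the Calder\'on problem enters. We obtain the recovery results of \cite{APS} for operators between Hilbert spaces (Proposition~\ref{prop:abstract}), for the Calder\'on problem (Theorem~\ref{thm:main}) and for internal measurements (Propositions~\ref{prop:internal} and~\ref{prop:certificate}).

A word on the number $N$ of measurements is needed. The linear rate is stated in \cite[Section 5.3.1]{APS} without an explicit restriction on $N$, but it is proved there only for $N$ so large that injectivity on $T$ holds. Theorem~\ref{thm:main} covers every such $N$, and also every $N$ beyond an explicit threshold. With no restriction at all the statement is false (Appendix~\ref{app}).

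\paragraph{Plan of the paper.} Section~\ref{sec:abstract} deals with rank-one operators. Sections~\ref{sec:calderon} and~\ref{sec:internal} treat boundary and internal measurements, and Section~\ref{sec:conclusion} concludes. The counterexample in Appendix~\ref{app} is not used in any other proof.

\section{Nuclear norm minimization for rank-one operators}\label{sec:abstract}

\subsection{A two-sided bound for the nuclear norm}
Let $X,Y$ be real separable Hilbert spaces and let $\calB_2(X;Y)$ be the Hilbert space of Hilbert--Schmidt operators from $X$ to $Y$. We write $x\otimes y$ for the operator $\xi\mapsto\langle x,\xi\rangle y$, and $\|\cdot\|$, $\|\cdot\|_\HS$, $\|\cdot\|_*$ for the operator, Hilbert--Schmidt and nuclear norms. Recall from \cite{Sim} that $\|F\|_\HS\le\|F\|_*$ and $|\tr(UF)|\le\|U\|\,\|F\|_*$.

Given unit vectors $u\in X$ and $q\in Y$, every $F\in\calB_2(X;Y)$ has an orthogonal block decomposition
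\begin{equation}\label{eq:blocks}
F=s\,u\otimes q+u\otimes a+b\otimes q+Z,\qquad a\perp q,\quad b\perp u,\quad Zu=0,\quad Z^*q=0 .
\end{equation}
The blocks $s(F)$, $a(F)$, $b(F)$, $Z(F)$ are bounded linear functions of $F$. We set
\[
\ell(F)=s+\|Z\|_*,\qquad \beta(F)=\|b\|-\|a\|,
\]
and call $\beta(F)$ the \emph{imbalance} of $F$.

\begin{lemma}\label{lem:key}
If $\|F\|_*<\infty$, then
\[
\sqrt{\ell(F)^2+\beta(F)^2}\;\le\;\|F\|_*\;\le\;\sqrt{s^2+(\|a\|+\|b\|)^2}+\|Z\|_* .
\]
\end{lemma}

The lower bound is of the norm compression type studied by Audenaert \cite{Aud}. We prove it directly.

\begin{proof}
The operator $F-Z$ has the same nuclear norm as the matrix $\left(\begin{smallmatrix}s&\|b\|\\ \|a\|&0\end{smallmatrix}\right)$. The squared nuclear norm of a $2\times2$ matrix is the sum of its squared entries plus $2|\det|$. This and the triangle inequality give the upper bound.

For the lower bound we may assume $\|b\|\ge\|a\|$, by passing to $F^*$, and $b\ne0$, since otherwise $\|F\|_*=|s|+\|Z\|_*$. Let $Z=J|Z|$ be the polar decomposition. As $Ju=0$ and $J^*q=0$, the operator $U=u\otimes q+J$ is a contraction, and
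\[
U^*F=s\,u\otimes u+u\otimes J^*a+b\otimes u+|Z|,\qquad J^*a\perp u .
\]
For $\varphi\in[0,\pi]$, let $\Gamma$ rotate the plane spanned by $u$ and $\hat b=b/\|b\|$ so that $\Gamma u=\cos\varphi\,u+\sin\varphi\,\hat b$, and let it fix the orthogonal complement. Since $\langle\Gamma\xi,\xi\rangle\ge\cos\varphi\,\|\xi\|^2$ for all $\xi$, we have $\tr(\Gamma|Z|)\ge\cos\varphi\,\|Z\|_*$. Therefore
\[
\|F\|_*\ge\tr(\Gamma U^*F)=s\cos\varphi+\big(\|b\|-\langle J^*a,\hat b\rangle\big)\sin\varphi+\tr(\Gamma|Z|)\ge\ell(F)\cos\varphi+\beta(F)\sin\varphi .
\]
As $\beta(F)\ge0$, maximizing over $\varphi\in[0,\pi]$ gives the claim.
\end{proof}

\subsection{Exact and robust recovery}
Let $F^\dagger=(\sigma_i\,u_i\otimes q_i)_{1\le i\le N}$, with $\sigma_i>0$ and unit vectors $u_i\in X$, $q_i\in Y$. The $i$-th component of a tuple $F$ is always decomposed as in \eqref{eq:blocks} with respect to $(u_i,q_i)$. The tangent space is the closed subspace
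\[
T=\{K\in\calB_2(X;Y)^N: Z(K_i)=0\text{ for all }i\}.
\]
Let $\Phi$ be a bounded linear map from $\calB_2(X;Y)^N$ to a Hilbert space $\calH$, and let $z=\Phi F^\dagger$. With $R(F)=\sum_i\|F_i\|_*$, we consider the problems
\begin{gather}
\min\ R(F)\quad\text{s.t.}\quad\Phi F=z,\tag{$\mathcal P$}\label{P}\\
\min\ \tfrac12\|\Phi F-z^\delta\|^2+\lambda R(F)\quad\text{s.t.}\quad\Phi F-z\in\calH_0.\tag{$\mathcal P^\delta$}\label{Pd}
\end{gather}
Here $\|z^\delta-z\|\le\delta$, and $\lambda=c\delta$ for a fixed $c>0$. The closed subspace $\calH_0\subseteq\calH$ allows some constraints to be imposed exactly; for $\calH_0=\calH$ the second problem is unconstrained. The symbol $\calO$ refers to $\delta\to0$, with constants that do not depend on $z^\delta$ or on the chosen minimizer.

The \emph{non-degenerate source condition} asks for some $p\in\calH$ such that, for all $i$,
\begin{equation}
(\Phi^*p)_i=u_i\otimes q_i+W_i,\qquad W_iu_i=0,\quad W_i^*q_i=0,\quad\|W_i\|<1.\tag{NDSC}\label{NDSC}
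\end{equation}

\begin{proposition}\label{prop:abstract}
Assume \eqref{NDSC}.
\begin{enumerate}
\item[(i)] If $\Phi$ is injective on the cone $\{(\alpha_iF_i^\dagger)_i:\alpha_i\ge0\}$, then $F^\dagger$ is the unique solution to \eqref{P}.
\item[(ii)] If $\Phi(T)$ is closed and there is a constant $C$ such that
\begin{equation}\label{eq:imbalance}
\|K\|_\HS\le C\max_i|\beta(K_i)|\qquad\text{for all }K\in T\cap\ker\Phi,
\end{equation}
then every minimizer $F^\delta$ of \eqref{Pd} satisfies $\|F^\delta-F^\dagger\|_\HS=\calO(\delta)$.
\end{enumerate}
\end{proposition}

Condition \eqref{eq:imbalance} is automatic when $\Phi$ is injective on $T$, which is the case considered in \cite[Section 3.2]{APS}. The first half of the proof of (ii) is the classical argument of \cite{BO,GHS}.

\begin{proof}
Let $\rho=\max_i\|W_i\|<1$ and $L(F)=\sum_i\ell(F_i)$. By \eqref{NDSC},
\begin{equation}\label{eq:pairing}
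\langle p,\Phi F\rangle=\sum_i\big(s(F_i)+\langle W_i,Z(F_i)\rangle\big).
\end{equation}
In particular $\langle p,z\rangle=R(F^\dagger)$. Lemma~\ref{lem:key} gives $\|F_i\|_*\ge\ell(F_i)$, so whenever $R(F)<\infty$ we have
\begin{equation}\label{eq:chain}
R(F)\ge L(F)\ge R(F^\dagger)+\langle p,\Phi F-z\rangle+(1-\rho)\sum_i\|Z(F_i)\|_* .
\end{equation}

(i) If $\Phi F=z$ and $R(F)\le R(F^\dagger)$, then \eqref{eq:chain} forces $Z(F_i)=0$ and $s(F_i)=\|F_i\|_*\ge\|F_i\|_\HS$ for all $i$. Hence $a(F_i)=b(F_i)=0$. Thus $F$ lies in the cone, and $F=F^\dagger$.

(ii) Write $F=F^\delta$, $\eta=\Phi F-z$ and $Z=(Z(F_i))_i$. Comparing the objective at $F$ and at $F^\dagger$ and using \eqref{eq:chain}, we get
\[
\tfrac12\|\eta\|^2+\lambda(1-\rho)R(Z)\le\langle\eta,z^\delta-z-\lambda p\rangle\le(1+c\|p\|)\,\delta\,\|\eta\| .
\]
So $\|\eta\|$ and $R(Z)$ are $\calO(\delta)$. Consequently $F-F^\dagger-Z$ is an element of $T$ whose image under $\Phi$ is $\calO(\delta)$. Since $\Phi(T)$ is closed, the open mapping theorem shows that it lies within $\calO(\delta)$ of some $K\in T\cap\ker\Phi$. In other words,
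\[
F=G+K,\qquad \|G-F^\dagger\|_\HS=\calO(\delta).
\]

It remains to bound $K$. As $\Phi G=\Phi F$, the minimality of $F$ gives $R(F)\le R(G)$. We also have $L(G)=L(F)$, because $Z(K_i)=0$ and, by \eqref{eq:pairing}, $\sum_is(K_i)=0$. Finally, $s(G_i)\to\sigma_i>0$ while $a(G_i)$ and $b(G_i)$ are $\calO(\delta)$, so the upper bound in Lemma~\ref{lem:key} gives $R(G)\le L(G)+\calO(\delta^2)$. Altogether,
\[
\sum_i\big(\|F_i\|_*-\ell(F_i)\big)=\calO(\delta^2),\qquad R(F)=\calO(1),
\]
and the terms of the sum are non-negative. The lower bound in Lemma~\ref{lem:key} now yields
\[
\beta(F_i)^2\le\|F_i\|_*^2-\ell(F_i)^2\le2\|F_i\|_*\big(\|F_i\|_*-\ell(F_i)\big)=\calO(\delta^2).
\]
Since $|\beta(K_i)-\beta(F_i)|\le\|a(G_i)\|+\|b(G_i)\|=\calO(\delta)$, condition \eqref{eq:imbalance} gives $\|K\|_\HS=\calO(\delta)$.
\end{proof}

\section{The Calder\'on problem}\label{sec:calderon}

\subsection{Problem formulation and lifting}\label{sec:setting}
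We work in the setting of \cite[Section 5]{APS}. Let $\Omega\subset\RR^d$, $d\ge2$, be a bounded Lipschitz domain, and let $\calW\subset C(\overline\Omega)$ be a finite-dimensional space with the $L^2$ inner product. The unknown $q^\dagger\in\calW$ is such that $0$ is not a Dirichlet eigenvalue of $-\Delta+q^\dagger$, and its integral $m=\int_\Omega q^\dagger$ is known and non-zero. Fix an orthonormal basis $(f_i)_{i\ge1}$ of $H^{1/2}(\partial\Omega)$ made of bounded functions. Let $u_i^\dagger\in H^1(\Omega)$ solve \eqref{eq:schr} with $f=f_i$, and let $\tilde f_i$ be the harmonic extension of $f_i$. The data are $\partial_\nu u_i^\dagger$ for $1\le i\le N$.

Take $X=H^1(\Omega)$ and $Y=\calW$. As usual, $\calB_2(X;Y)$ is identified isometrically with $H^1(\Omega;\calW)$, the operator $w\otimes r$ corresponding to the function $w(x)r(y)$. The lifted unknown is
\[
F_i^\dagger=u_i^\dagger\otimes q^\dagger=\sigma_i\,u_i\otimes q,\qquad u_i=u_i^\dagger/\|u_i^\dagger\|_{H^1},\quad q=q^\dagger/\|q^\dagger\|_{L^2}.
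\]
For $G\in H^1(\Omega;\calW)$, let $v_G\in H^1_0(\Omega)$ solve $\Delta v_G(x)=G(x,x)$. The bounded operator $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ is defined by
\begin{align*}
(\Phi_1F)_i&=\partial_\nu v_{F_i}&&\in H^{-1/2}(\partial\Omega),&&1\le i\le N,\\
(\Phi_2F)_i&=\textstyle\int_\Omega F_i(\cdot,y)\,dy-m\,v_{F_i}&&\in H^1(\Omega),&&1\le i\le N,\\
(\Phi_3F)_{ij}&=f_j\,F_i|_{\partial\Omega}-f_i\,F_j|_{\partial\Omega}&&\in L^2(\partial\Omega;\calW),&&1\le i<j\le N.
\end{align*}
Since $v_{F_i^\dagger}=u_i^\dagger-\tilde f_i$, the vector $z=\Phi F^\dagger$ is known. Its components are
\[
z_1=(\partial_\nu u_i^\dagger-\partial_\nu\tilde f_i)_i,\qquad z_2=(m\tilde f_i)_i,\qquad z_3=0 .
\]
Noise affects $z_1$ only. Accordingly, in \eqref{Pd} we take $z^\delta=(z_1^\delta,z_2,0)$ and impose $\Phi_2F=z_2$ and $\Phi_3F=0$ exactly. A potential is read off from a lifted variable through
\begin{equation}\label{eq:readout}
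\pi_i(F)=\frac{1}{\int_{\partial\Omega}f_i^2}\int_{\partial\Omega}f_i(x)\,F_i(x,\cdot)\,dx,\qquad 1\le i\le N.
\end{equation}

\subsection{Exact and robust recovery}

\begin{theorem}\label{thm:main}
There is an integer $N_0$, depending only on $\Omega$, $\calW$, $q^\dagger$ and $(f_i)_{i\ge1}$, with the following property. Let $N\ge1$ be such that \eqref{NDSC} holds.
\begin{enumerate}
\item[(i)] $F^\dagger$ is the unique solution to \eqref{P}, and $q^\dagger=\pi_i(F^\dagger)$.
\item[(ii)] Suppose that $f_1\ne0$ almost everywhere, and that either $N\ge N_0$ or $\Phi$ is injective on $T$. Then every minimizer $F^\delta$ of \eqref{Pd} satisfies
\[
\|F^\delta-F^\dagger\|_{H^1(\Omega;\calW)^N}=\calO(\delta),\qquad\|\pi_i(F^\delta)-q^\dagger\|_{L^2}=\calO(\delta).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The map $\Phi_2$ sends $(\alpha_iF_i^\dagger)_i$ to $(\alpha_im\tilde f_i)_i$, so it is injective on the cone and Proposition~\ref{prop:abstract}(i) applies. The hypotheses of Proposition~\ref{prop:abstract}(ii) are checked in Lemma~\ref{lem:tangent} below. Finally, $\pi_i$ is linear and bounded by the trace theorem, and $\pi_i(F^\dagger)=q^\dagger$ because $F_i^\dagger(x,\cdot)=f_i(x)q^\dagger$ on $\partial\Omega$.
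\end{proof}

We need one observation on functions with zero mean. Let $\theta=|\Omega|^{-1/2}\,|\int_\Omega q|\in(0,1]$. If $\int_\Omega r=0$, then Bessel's inequality for $q$ against the orthogonal functions $r$ and $1$ reads $\langle r,q\rangle^2\le(1-\theta^2)\|r\|_{L^2}^2$. Hence
\begin{equation}\label{eq:angle}
\operatorname{dist}_{L^2}(r,\RR q)\ge\theta\|r\|_{L^2}\qquad\text{whenever }\textstyle\int_\Omega r=0 .
\end{equation}

\begin{lemma}\label{lem:tangent}
The space $\Phi(T)$ is closed for every $N$. Moreover, there is $N_0$ such that \eqref{eq:imbalance} holds whenever $N\ge N_0$ and $f_1\ne0$ almost everywhere.
\end{lemma}

\begin{proof}
Choose $C_0$ and $C_\calW$ such that $\|v\|_{H^1}\le C_0\|(\Delta-q^\dagger)v\|_{L^2}$ for $v\in H^1_0(\Omega)$ with $\Delta v\in L^2(\Omega)$, and $\|r\|_{L^\infty}\le C_\calW\|r\|_{L^2}$ for $r\in\calW$. Since $m\ne0$, every $K\in T$ can be written as
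\[
K_i=u_i^\dagger\otimes r_i+w_i\otimes q^\dagger,\qquad r_i\in\calW,\quad\textstyle\int_\Omega r_i=0,\quad w_i\in H^1(\Omega).
\]
With $h_i=(\Phi_2K)_i/m$, the definitions give
\begin{equation}\label{eq:tangent}
w_i=v_{K_i}+h_i,\qquad(\Delta-q^\dagger)v_{K_i}=r_iu_i^\dagger+q^\dagger h_i .
\end{equation}
If all the $r_i$ vanish, this shows that $\|w_i\|_{H^1}\le(1+C_0\|q^\dagger\|_{L^\infty})\|h_i\|_{H^1}$. So $\Phi$ is bounded below on a closed subspace of finite codimension in $T$, and therefore $\Phi(T)$ is closed.

Now let $\Phi K=0$. Then $h_i=0$, so $w_i\in H^1_0(\Omega)$ and $K_i(x,\cdot)=f_i(x)r_i$ on $\partial\Omega$. The equation $\Phi_3K=0$ gives $f_1(x)f_i(x)(r_1-r_i)=0$ for almost every $x\in\partial\Omega$, so all the $r_i$ are equal to a single function $r$. By \eqref{eq:tangent},
\[
\|w_i\|_{H^1}\le C_0C_\calW\|u_i^\dagger\|_{L^2}\|r\|_{L^2}.
\]
In particular $\|K\|_\HS$ is at most a constant times $\|r\|_{L^2}$. On the other hand, $\|b(K_i)\|\le\|q^\dagger\|_{L^2}\|w_i\|_{H^1}$ and $\|a(K_i)\|=\|u_i^\dagger\|_{H^1}\operatorname{dist}_{L^2}(r,\RR q)$. Using \eqref{eq:angle}, we obtain
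\begin{equation}\label{eq:threshold}
|\beta(K_i)|\ge\Big(\theta\,\|u_i^\dagger\|_{H^1}-C_0C_\calW\|q^\dagger\|_{L^2}\|u_i^\dagger\|_{L^2}\Big)\|r\|_{L^2}.
\end{equation}
The orthonormal sequence $(f_i)$ tends weakly to $0$, hence so does $(u_i^\dagger)$ in $H^1(\Omega)$. By Rellich's theorem $\|u_i^\dagger\|_{L^2}\to0$, whereas $\inf_i\|u_i^\dagger\|_{H^1}>0$ by the trace theorem. The bracket in \eqref{eq:threshold} is thus positive for some $i$, and we let $N_0$ be the first such index.
\end{proof}

\section{Internal measurements}\label{sec:internal}

\subsection{Problem formulation and lifting}
We turn to the model problem of \cite[Section 6]{APS}. Let $\Omega\subset\RR^d$, $d\le3$, be a bounded $C^2$ domain, let $q^\dagger\in L^\infty(\Omega)$ be positive, and let $f\in H^{3/2}(\partial\Omega)$ satisfy $\inf f>0$. The solution $u^\dagger\in H^2(\Omega)$ to \eqref{eq:schr} is now observed in all of $\Omega$, and $m=\int_\Omega q^\dagger$ is again known. By the weak and strong maximum principles \cite[Theorems 8.1 and 8.19]{GT}, $\inf u^\dagger>0$.

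Take $N=1$, $X=H^2(\Omega)$ and $Y=L^2(\Omega)$, so that $\calB_2(X;Y)\cong H^2(\Omega;L^2(\Omega))$. Let $F^\dagger=u^\dagger\otimes q^\dagger$, and let $u\in X$ and $q\in Y$ be the normalized factors. The restriction to the diagonal, $w\otimes r\mapsto wr$, extends to a bounded map from $\calB_2(X;Y)$ to $L^2(\Omega)$. Indeed, expand $F=\sum_k\phi_k\otimes r_k$ in an orthonormal basis $(\phi_k)$ of $X$ and apply the Cauchy--Schwarz inequality pointwise; the sum $\sum_k\phi_k(x)^2$ is bounded because $X$ embeds into $C(\overline\Omega)$. We may thus define $v_F$ as before and set
\[
\Phi F=\Big(v_F,\ \int_\Omega F(\cdot,y)\,dy\Big)\in\calH=\big(H^2(\Omega)\cap H^1_0(\Omega)\big)\times H^2(\Omega),
\]
where the first factor carries the norm $\|\Delta\cdot\|_{L^2}$. Then $z=(u^\dagger-\tilde f,\,mu^\dagger)$, with $\tilde f$ the harmonic extension of $f$. In \eqref{Pd} we take $\calH_0=\calH$. If the noise level is measured on $u^\dagger$ instead of $z$, then $\delta$ and $c$ merely change by constant factors. We define $\pi$ by \eqref{eq:readout}, with $f$ in place of $f_i$.

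\subsection{Exact and robust recovery}

\begin{proposition}\label{prop:internal}
Assume \eqref{NDSC}. Then $F^\dagger$ is the unique solution to \eqref{P} and $q^\dagger=\pi(F^\dagger)$. Every minimizer $F^\delta$ of \eqref{Pd} satisfies $\|F^\delta-F^\dagger\|_\HS=\calO(\delta)$ and $\|\pi(F^\delta)-q^\dagger\|_{L^2}=\calO(\delta)$.
\end{proposition}

\begin{proof}
Write $K\in T$ as $u^\dagger\otimes r+w\otimes q^\dagger$ with $\int_\Omega r=0$. The second component of $\Phi K$ is $mw$, and the first one determines $r=(\Delta v_K-q^\dagger w)/u^\dagger$. So $\Phi$ is bounded below on $T$, and both parts of Proposition~\ref{prop:abstract} apply. The claims on $\pi$ follow as in Theorem~\ref{thm:main}.
\end{proof}

\subsection{Dual certificate}
Let $\theta=|\Omega|^{-1/2}\int_\Omega q$ as before.

\begin{proposition}\label{prop:certificate}
If $\dfrac{\sup q-\inf q}{2\,\theta\,\inf u}<1$, then \eqref{NDSC} holds.
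\end{proposition}

The hypothesis in \cite[Section 6.3.2]{APS} has $\theta^2$ in place of $\theta$, so it implies ours. The certificate below is the one found there. Writing it as a bilinear form avoids computing $\Phi^*$ and the reproducing kernel of $H^2(\Omega)$.

\begin{proof}
Let $\alpha=(\sup q+\inf q)/2$ and $g=(q-\alpha)/u$. For $r\in L^2(\Omega)$, put
\[
t(r)=\frac{\int_\Omega r}{\int_\Omega q},\qquad Pr=r-t(r)\,q .
\]
Then $Pr$ has zero mean, so $\|Pr\|_{L^2}\le\|r\|_{L^2}/\theta$ by \eqref{eq:angle}. Choose $p=(p_1,p_2)\in\calH$ such that $\Delta p_1=g$ and $p_2$ represents the functional $w\mapsto\big(\langle u,w\rangle_{H^2}-\int_\Omega gwq\big)/\int_\Omega q$ on $H^2(\Omega)$. Then $H=\Phi^*p$ satisfies
\[
\langle Hw,r\rangle_{L^2}=\langle p,\Phi(w\otimes r)\rangle=t(r)\,\langle u,w\rangle_{H^2}+\int_\Omega g\,w\,Pr .
\]
Taking $r=q$ gives $H^*q=u$. Taking $w=u$ gives $\langle Hu,r\rangle=t(r)+\langle q,Pr\rangle=\langle q,r\rangle$, that is, $Hu=q$. Thus $W=H-u\otimes q$ satisfies $Wu=0$ and $W^*q=0$. For $w\perp u$ only the integral remains in the formula above, so
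\[
\|W\|\le\frac{\|g\|_{L^\infty}}{\theta}\le\frac{\sup q-\inf q}{2\,\theta\,\inf u}<1 .\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\paragraph{Summary.} The recovery guarantees of \cite{APS} follow from Lemma~\ref{lem:key} and basic elliptic theory. Once the source condition is granted, the nuclear norm itself controls the tangent directions that the data might miss, and no injectivity result for the Calder\'on problem is needed.

\paragraph{The source condition.} For boundary measurements, \eqref{NDSC} remains a hypothesis, as it is in \cite{APS}. It holds for $q^\dagger=1$, by the short computation in Appendix~\ref{app}, but we do not address its validity for general potentials.

\appendix
\section{The linear rate can fail with few measurements}\label{app}
We show that some condition on $N$ is necessary in Theorem~\ref{thm:main}(ii). The idea is to produce an element of $T\cap\ker\Phi$ with zero imbalance. A finite-dimensional example of a unique minimizer without a linear rate, for a group sparsity penalty, is given in \cite{NPV}.

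\begin{proposition}
There exist $\Omega\subset\RR^2$, $\calW$, $q^\dagger$ and $(f_i)$ as in Section~\ref{sec:setting}, with $\inf f_1>0$, and a constant $c>0$, such that for $N=1$ condition \eqref{NDSC} holds but the estimate $\|F^\delta-F^\dagger\|_\HS=\calO(\delta)$ does not.
\end{proposition}

\begin{proof}
Unlabelled norms and inner products of functions on $\Omega$ are those of $H^1(\Omega)$.

\emph{Construction.} Let $V\in C_c^\infty((0,1)\times(-1,1))$ be non-negative, non-zero and even in $x_2$. For $M>1$ and a bounded open interval $I\supset(0,1)$, set
\[
\Omega=I\times(-M-1,M+1),\qquad v_0=V(x_1,x_2-M)-V(x_1,x_2+M),\qquad r=e^{-x_1}(\Delta-1)v_0 .
\]
Then $r$ is odd in $x_2$, so $\int_\Omega r=0$, and we scale $V$ so that $\|r\|_{L^2}=1$. Take $q^\dagger=1$, $\calW=\operatorname{span}\{1,r\}$ and $u_1^\dagger=u=\gamma e^{x_1}$ with $\gamma>0$. Since the problems are homogeneous in $(F,f_1,\delta)$, we may normalize $f_1=u|_{\partial\Omega}$ by $\|u\|=1$.

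Put $\kappa=|\Omega|^{1/2}$ and $v=\gamma v_0$. Then $\kappa^2\|v\|^2$ equals $\|v_0\|^2/2$ divided by the mean of $e^{2x_1}$ over $I$. This mean takes every positive value as $I$ varies, so for each $M$ we can choose $I$ with $\kappa\|v\|=1$.

As $\Delta u=u$, the function $u$ is orthogonal to $H^1_0(\Omega)$. Hence $\langle u\otimes q,F\rangle=\kappa^{-1}\langle u,\Phi_2F\rangle$ for all $F$, and \eqref{NDSC} holds with $W=0$. The same computation works for $q^\dagger=1$ and any $N$.

For $g\in H^1(\Omega)$, let $Sg\in H^1_0(\Omega)$ solve $(\Delta-1)Sg=rg$, and let $Bg=\partial_\nu Sg$. Then $Su=v$ and $Bu=0$. The functions $F$ with $\Phi_2F=z_2$ are exactly
\[
F=(u+Sg)\otimes1+g\otimes r,\qquad g\in H^1(\Omega),
\]
and they satisfy $\Phi_1F-z_1=Bg$.

If $\psi\in H^1(\Omega)$ and $\Delta\psi=\psi$, Green's formula shows that $Bg$ paired with $\psi|_{\partial\Omega}$ equals $\int_\Omega rg\psi$. So the Riesz representative of $g\mapsto\int_\Omega rg\psi$ lies in $\operatorname{Im}B^*$. For $\psi=u$ it is $-v$. Call it $n$ for $\psi=x_2e^{x_1}$. By parity $\langle n,v\rangle=0$, while integration by parts gives
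\[
\langle n,Sv_0\rangle=\int_\Omega v_0\,(\Delta-1)(x_2Sv_0)=2M\int e^{-x_1}V^2(\Delta-1)V+2\int_\Omega v_0\,\partial_2Sv_0 .
\]
The first integral on the right equals $-\int e^{-x_1}\big(2V|\nabla V|^2+\tfrac23V^3\big)<0$. The second is bounded independently of $M$ and $I$, because $\|Sv_0\|\le\|rv_0\|_{L^2}$. We fix $M$ so large that $\langle n,Sv\rangle\ne0$, and then rescale $n$ to unit norm.

\emph{Failure of the rate.} For $t\in(0,1)$, the unit vector $y=\kappa v\cos t+n\sin t$ equals $B^*p$ for some $p$ that is bounded uniformly in $t$. It is orthogonal to $u$, since $Bu=0$. Fix $c,\mu>0$ such that $c\|p\|+\mu\|B\|\le1$ for all $t$, and use the data
\[
z_1^\delta=z_1+\delta(\mu By+cp).
\]
Minimizers of \eqref{Pd} exist, the objective being convex, continuous and coercive. Write $g=\delta(\tau u+h)$ with $h\perp u$. Up to an additive constant, the objective divided by $\delta^2$ is
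\begin{equation}\label{eq:rescaled}
\tfrac12\|B(h-\mu y)\|^2-c\langle y,h\rangle+\frac c\delta\|F\|_* .
\end{equation}
Suppose that the linear rate holds. Then the minimizers satisfy $|\tau|,\|h\|\le C$ for small $\delta$, with $C$ independent of $t$.

Let $w=\tau v+Sh$, which is orthogonal to $u$. In the orthonormal basis $(1/\kappa,r)$ of $\calW$, the components of $F$ are $\kappa(u+\delta w)$ and $\delta(\tau u+h)$. The product of the two singular values of $F$ is the area that they span, so
\[
\|F\|_*^2=\kappa^2(1+\delta^2\|w\|^2)+\delta^2(\tau^2+\|h\|^2)+2\kappa\delta\sqrt{\|h-\delta\tau w\|^2+\delta^2\big(\|w\|^2\|h\|^2-\langle w,h\rangle^2\big)} .
\]
For bounded $(\tau,h)$ this gives $\|F\|_*=\kappa+\delta\|h\|+\calO(\delta^2)$. If in addition $\|h\|\ge\mu/2$, it gives
\begin{equation}\label{eq:expansion}
\|F\|_*^2=(\kappa+\delta\|h\|)^2+\delta^2\,\big\|\tau\big(\kappa v-h/\|h\|\big)+\kappa Sh\big\|^2+\calO(\delta^3).
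\end{equation}

Fix $t$ and let $\delta\to0$. Comparing a minimizer $(\tau,h)$ of \eqref{eq:rescaled} with $(0,\mu y)$, we find
\[
\tfrac12\|B(h-\mu y)\|^2+c\big(\|h\|-\langle y,h\rangle\big)=\calO(\delta).
\]
Hence $\langle y,h\rangle=\langle p,Bh\rangle\to\mu$ and $\|h\|\to\mu$, so that $h\to\mu y$. Moreover, $\tau$ enters \eqref{eq:rescaled} only through $\|F\|_*$. By \eqref{eq:expansion}, it therefore converges to the minimizer of $\tau\mapsto\|\tau(\kappa v-y)+\kappa\mu Sy\|^2$, namely
\[
\tau_t=-\kappa\mu\,\frac{\langle\kappa v-y,Sy\rangle}{\|\kappa v-y\|^2}.
\]
As $t\to0$ we have $(\kappa v-y)/t\to-n$ and $y\to\kappa v$, so $t\,\tau_t\to\kappa^2\mu\langle n,Sv\rangle\ne0$. This contradicts $|\tau_t|\le C$.
\end{proof}

\end{document}
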